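\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Type}{\operatorname{Type}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ext}{\operatorname{Ext}(PW_S^1)}
\newcommand{\expo}{\operatorname{Exp}(PW_S^1)}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Sharp gap conditions for extreme and exposed points in Paley--Wiener spaces over several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
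We study the unit ball of the space $PW^1_S$ of integrable functions with spectrum in $S$. Suppose that $S$ consists of two intervals of lengths $\ell\le L$, separated by a gap of length $\gamma$. We prove that the description of extreme and exposed points found by Ulanovskii and Zlotnikov is valid if and only if $\gamma\ge\max\{L,2\ell\}$. This includes the critical case, which their results leave undecided. Under the weaker condition $\gamma\ge L$, which is also sharp, the description is valid for every function whose two spectral components differ in modulus. Both results extend to a class of finite and infinite unions of intervals.
\end{abstract}

\section{Introduction}

A point $f$ of the closed unit ball of a Banach space is {\it extreme} if it is not the midpoint of two distinct points of the ball. It is {\it exposed} if some functional of norm one takes the value $1$ at $f$ and at no other point of the ball.

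By a theorem of de Leeuw and Rudin \cite{dLR}, the extreme points for the Hardy space $H^1$ are the outer functions of norm one. Dyakonov found the extreme and exposed points for polynomials and for functions of exponential type \cite{D1}, and for lacunary polynomials \cite{D2}, all with the $L^1$-norm. Some shift-invariant spaces were treated recently in \cite{HUZZ}.

For $f\in L^1(\R)$ put $\hat f(t)=\int_\R e^{-2\pi itx}f(x)\,dx$, and let $\Sp(f)$ be the closed support of $\hat f$. Throughout, $S=\bigcup_j I_j$ is a finite or countable union of compact intervals of positive length. We assume that $S$ is bounded from below and that $\inf_{j\ne k}\dist(I_j,I_k)>0$. Set
$$PW^1_S:=\{f\in L^1(\R):\Sp(f)\subset S\},$$
and write $\ext$ and $\expo$ for the sets of extreme and exposed points of its unit ball.

\begin{problem}[Dyakonov \cite{D2,D3}] Find $\ext$ and $\expo$.
\end{problem}

The {\it components} of $f\in PW^1_S$ are the functions $f_j$ with $\hat f_j=\hat f\,\mathbf 1_{I_j}$. They are entire, and they are integrable, being convolutions of $f$ with Schwartz functions. Consider the conditions
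\begin{gather}
\|f\|_1=1;\label{c1}\\
\dist(\Sp(f),\R\setminus S)=0;\label{c2}\\
\text{no }\la\in\Cc\setminus\R\text{ satisfies }f_j(\la)=f_j(\bar\la)=0\text{ for all }j;\label{c3}\\
\text{no }x\in\R\text{ satisfies }f_j(x)=f_j'(x)=0\text{ for all }j;\label{c4}\\
wf\notin L^1(\R)\text{ for all nonconstant entire }w\text{ of zero type with }w|_\R\ge0.\label{c5}
\end{gather}
Here `type' means exponential type. For a finite union, (\ref{c2}) says that $\Sp(f)$ contains an endpoint of some $I_j$. We ask for which $S$ and $f\in PW^1_S$ the following statements hold:

\medskip
(A) {\it $f\in\ext$ if and only if $f$ satisfies {\rm(\ref{c1})--(\ref{c3})}.}

(B) {\it $f\in\expo$ if and only if $f$ satisfies {\rm(\ref{c1})--(\ref{c5})}.}
\medskip

For two intervals we use the notation
\begin{equation}\label{two}
\begin{gathered}
S=[a,b]\cup[c,d],\qquad a<b<c<d,\qquad \gamma:=c-b,\\
\ell:=\min\{b-a,d-c\},\qquad L:=\max\{b-a,d-c\},
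\end{gathered}
\end{equation}
and denote the components by $f_-$ and $f_+$. The {\it symmetric case} is $S=[-\sigma,-\rho]\cup[\rho,\sigma]$.

\begin{theorem}[\cite{D1,UZ}]\label{t0}
Statements {\rm(A)} and {\rm(B)} hold for all $f\in PW^1_S$

{\rm(i)} if $S$ is a single interval {\rm(Dyakonov);}

{\rm(ii)} in the symmetric case with $\rho>\sigma/2$ {\rm(Ulanovskii and Zlotnikov).}
\end{theorem}

Ulanovskii and Zlotnikov also show that both statements fail for some $f$ when $\rho<\sigma/2$. The value $\rho=\sigma/2$ is covered by neither result. For unequal intervals they state, without proof, that the condition $\gamma>L+\ell$ is sufficient (\cite{UZ}, Theorem 9). According to the survey \cite{D3}, hardly anything is known for more than two intervals.

Call $f$ {\it balanced} if it has exactly two nonzero components and these have the same modulus at every point of $\R$. For instance, in the symmetric case every nonzero real function is balanced. Our main result shows that there are two thresholds for the gap, and finds both.

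\begin{theorem}[Two intervals]\label{t1} Let $S$ be as in {\rm(\ref{two})}.

{\rm(i)} If $\gamma\ge\max\{L,2\ell\}$, then {\rm(A)} and {\rm(B)} hold for all $f\in PW^1_S$. If $\gamma<\max\{L,2\ell\}$, then each of them fails for some $f$.

{\rm(ii)} If $\gamma\ge L$, then {\rm(A)} and {\rm(B)} hold for all $f\in PW^1_S$ that are not balanced. If $\gamma<L$, then each of them fails for some $f$ that is not balanced.
\end{theorem}

In the symmetric case, (i) settles the critical value $\rho=\sigma/2$, and (ii) carries the description down to $\rho\ge\sigma/3$ for all $f$ with $|f_+|\not\equiv|f_-|$. For unequal intervals, the threshold $\max\{L,2\ell\}$ is strictly smaller than $L+\ell$.

For any number of intervals, the role of $\gamma\ge L$ is played by the condition
\begin{equation}\label{sid}
\begin{gathered}
L:=\sup_j|I_j|<\infty,\ \text{ and the intervals }[-L,L]\text{ and }I_j-I_k,\ j\ne k,\\
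\text{have pairwise disjoint interiors.}
\end{gathered}
\end{equation}
For two intervals, (\ref{sid}) is equivalent to $\gamma\ge L$.

\begin{theorem}[Many intervals]\label{t2}
Let $S$ satisfy {\rm(\ref{sid})}. Then {\rm(A)} and {\rm(B)} hold for all $f\in PW^1_S$ that are not balanced. Each of them holds for all $f\in PW^1_S$ if and only if
\begin{equation}\label{oct}
\dist(I_j,I_k)\ge2\min\{|I_j|,|I_k|\}\quad\text{for all }j\ne k.
\end{equation}
\end{theorem}

For example, this solves Problem 1 for $S=A+[0,s]$, where $0<s\le1/3$ and $A\subset\N$ is any finite or infinite set whose nonzero differences are distinct.

We next consider balanced functions on two intervals. Let $\nu(z)\ge0$ be the order of vanishing of $f$ at $z$. Let $\Gamma(f)$ be the multiset containing each real $x$ with multiplicity $\nu(x)$ and each nonreal $z$ with multiplicity $|\nu(z)-\nu(\bar z)|$. For real $f$, this is the multiset of real zeros. Its completeness radius $R(\Gamma(f))$ is the infimum of those $r>0$ for which some nonzero $L^2$-function with spectrum in $[-r,r]$ vanishes on $\Gamma(f)$.

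Put $\La(f):=\{\la\notin\R:f(\la)=f(\bar\la)=0\}$. Call $f$ {\it regular} if $a,d\in\Sp(f)$, the zeros of $f$ lie in a horizontal strip, and for some $\delta,N>0$
\begin{equation}\label{reg}
|f'(\bar\la)f_+(\la)\im\la|\ge\delta(1+|\la|)^{-N},\quad\la\in\La(f).
\end{equation}

\begin{theorem}[Balanced functions]\label{t3}
Let $S$ be as in {\rm(\ref{two})}, and let $f\in PW^1_S$ be balanced and satisfy {\rm(\ref{c1})--(\ref{c3})}. Assume either that $\gamma\ge L$, or that $S$ is symmetric, with any gap, and $f$ is real.

{\rm(i)} If $R(\Gamma(f))>\ell$, then $f\in\ext$.

{\rm(ii)} If $R(\Gamma(f))<\ell$ and $f$ is regular, then $f\notin\ext$.
\end{theorem}

Problem 1 is not solved in full here: Theorem \ref{t3} does not cover every balanced function, and we have no general criterion when $\gamma<L$. The density of extreme points, proved in \cite{UZ} for $\rho>\sigma/2$, does hold for arbitrary gaps, and in a stronger form.

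\begin{theorem}[Arbitrary gaps]\label{t4}
If $S$ is a finite union of intervals, then $\expo$ is dense in the unit sphere of $PW^1_S$.
\end{theorem}

The proof in \cite{UZ} rests on the Beurling--Malliavin theorem and on a theorem of Mitkovski and Poltoratski. We use neither. Instead we separate the identity $g\bar f=f\bar g$ into frequency bands, which disposes of all functions except the balanced ones. For these we form an auxiliary function $U$ of small type with many real zeros. For real functions this second idea goes back to Logan \cite{Lo}, who used it to recover signals from their sign changes when $\sigma<2\rho$. To reach the endpoint we count the zeros of $U$ with a bounded error in Jensen's formula.

\section{Long gaps: Proof of the positive parts of Theorems \ref{t1} and \ref{t2}}

The positive assertions of Theorem \ref{t1} are special cases of those of Theorem \ref{t2}, so we prove the latter.

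\subsection{Auxiliary results}

Since $S$ is bounded from below, a nonzero $f\in PW^1_S$ is an $H^1$-function times an exponential. Hence $f\ne0$ a.e. We use the following standard criterion; see \cite{D1}, Lemma 1, or \cite{UZ}, Lemma 3.

\begin{lemma}\label{crit}
Let $f\in PW^1_S$ and $\|f\|_1=1$. Then $f$ is extreme if and only if every bounded measurable $h\ge0$ with $hf\in PW^1_S$ is constant. It is exposed if and only if every measurable $h\ge0$ with $hf\in PW^1_S$ is constant.
\end{lemma}

For meromorphic $F$ put $F^*(z):=\overline{F(\bar z)}$. The Cartwright class consists of the entire functions of exponential type with $\int_\R\log^+|F(x)|(1+x^2)^{-1}dx<\infty$. Set $\Type_\pm(F):=\limsup_{y\to\pm\infty}|y|^{-1}\log|F(iy)|$. The next facts are classical; see \cite{Le} and \cite{UZ}, Lemma 1.

\begin{lemma}\label{cart} Let $F,G$ be nonzero functions of the Cartwright class.

{\rm(i)} The type of $F$ is $\max\{\Type_+(F),\Type_-(F)\}$. If the zeros of $F$ lie in a horizontal strip, then both upper limits are limits.

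{\rm(ii)} If $F\in L^1(\R)$ and $[p,q]$ is the convex hull of $\Sp(F)$, then $\Type_+(F)=-2\pi p$ and $\Type_-(F)=2\pi q$.

{\rm(iii)} If $G/F$ is entire, then it is in the Cartwright class and $\Type_\pm(G/F)=\Type_\pm(G)-\Type_\pm(F)$.
\end{lemma}

Recall also that an entire function of zero type is constant if it is bounded on a line, and vanishes identically if it is integrable on a line.

If $F\in PW^1_{[p,q]}$, Fourier inversion gives $|F(x+iy)|\le\|F\|_1e^{-2\pi py}/(2\pi y)$ for $y>0$. If $G\in PW^1_{[p',q']}$, then $G^*\in PW^1_{[-q',-p']}$, and so
\begin{equation}\label{est}
|(FG^*)(x+iy)|\le Cy^{-2}e^{2\pi(q'-p)y},\quad y>0.
\end{equation}

The next lemma is needed only for infinite unions. Its proof is the usual $\La(4)$ argument, cf.\ \cite{Ru}.

\begin{lemma}\label{l2} If $S$ satisfies {\rm(\ref{sid})}, then $PW^1_S\subset L^2(\R)$. In particular, $f=\sum_jf_j$ in $L^2(\R)$ for every $f\in PW^1_S$.
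\end{lemma}

\pf Let $F$ be the convolution of $f$ with a Fej\'er kernel. It has finitely many nonzero components, and $\|F\|_1\le\|f\|_1$. By (\ref{sid}), the functions $\sum_j|F_j|^2$ and $F_j\bar F_k$, $j\ne k$, are mutually orthogonal. Also $|F_j(x)|^2\le L\|F_j\|_2^2$. Therefore
$$\|F\|_4^4\le2\int_\R\Big(\sum_j|F_j|^2\Big)^2dx\le2L\|F\|_2^4.$$
H\"older's inequality $\|F\|_2^6\le\|F\|_1^2\|F\|_4^4$ now gives $\|F\|_2^2\le2L\|f\|_1^2$. Let the order of the kernel tend to infinity and apply Fatou's lemma.\eop

Let $f\ne0$ and $g=hf$ belong to $PW^1_S$. We say that $h$ {\it splits} if it coincides a.e.\ with a meromorphic function, again denoted by $h$, and $g_j=hf_j$ for every $j$. The main step of the proof is

\begin{proposition}\label{p1}
Let $S$ satisfy {\rm(\ref{sid})}, and let $f\ne0$ and $g=hf$ belong to $PW^1_S$, where $h\ge0$. If $f$ is not balanced, or if {\rm(\ref{oct})} holds, then $h$ splits.
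\end{proposition}

\subsection{Relations between the components}

\begin{lemma}\label{rel}
Let $S$ satisfy {\rm(\ref{sid})}, and let $f\ne0$ and $g=hf$ belong to $PW^1_S$, where $h$ is real. Then $g_j=0$ whenever $f_j=0$, and
\begin{equation}\label{cross}
g_jf_k^*=f_jg_k^*,\quad j\ne k.
\end{equation}
If $f$ is not balanced, then $h$ splits.
\end{lemma}

\pf Since $h$ is real, Lemma \ref{l2} gives
$$0=g\bar f-f\bar g=\sum_{j,k}(g_j\bar f_k-f_j\bar g_k),$$
where the square partial sums converge in $L^1(\R)$. The Fourier transform of the $(j,k)$ term is continuous and vanishes outside the interior of $I_j-I_k$. For $j=k$ this interval lies in $[-L,L]$. By (\ref{sid}), each term with $j\ne k$ vanishes, which is (\ref{cross}), and
\begin{equation}\label{diag}
\sum_j(g_j\bar f_j-f_j\bar g_j)=0\quad\text{a.e.\ on }\R.
\end{equation}
If $f_j=0$, take $k$ with $f_k\ne0$ in (\ref{cross}) to get $g_j=0$.

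Let $J:=\{j:f_j\ne0\}$ and $u_j:=g_j/f_j$ for $j\in J$. By (\ref{cross}), $u_j=u_k^*$ for distinct $j,k\in J$. We claim that all $u_j$ coincide if $f$ is not balanced. This is trivial if $\#J=1$. If $\#J\ge3$, then for distinct $j,k\in J$ we choose a third index $m\in J$ and get $u_j=u_m^*=u_k$. If $J=\{j,k\}$, then (\ref{diag}) becomes the identity of meromorphic functions
$$(u_j-u_j^*)(f_jf_j^*-f_kf_k^*)=0.$$
The second factor is not identically zero, so $u_j=u_j^*=u_k$.

Thus $g_j=uf_j$ for all $j$, with one meromorphic $u$. Passing to a.e.\ convergent partial sums, we obtain $g=uf$, so $h=u$ a.e.\eop

\subsection{Real zeros of balanced functions}

In this subsection $S$ is as in (\ref{two}), with any gap, and $f\in PW^1_S$ is balanced, so that $f_+f_+^*=f_-f_-^*$.

\begin{lemma}\label{lU}
Let $g=hf\in PW^1_S$, where $h$ is real, and assume that $g_+f_-^*=f_+g_-^*$. Put
$$U:=-i(g_+f_+^*-f_+g_+^*).$$
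Then $U=U^*\in PW^1_{[-\ell,\ell]}$, and
\begin{gather}
|U(x+iy)|\le Cy^{-2}e^{2\pi\ell|y|},\quad y\ne0,\label{Uest}\\
iU=g_+f^*-f_+g^*=f^*(g_+-hf_+).\label{Uid}
\end{gather}
If $U\equiv0$, then $h$ splits.
\end{lemma}

\pf Put $u:=g_+/f_+$. Then $g_-=u^*f_-$, and
$$iU=(u-u^*)f_+f_+^*=(u-u^*)f_-f_-^*=f_-g_-^*-g_-f_-^*.$$
So $U$ can be written using the components on either one of the two intervals. Choose the shorter one. This gives $U\in PW^1_{[-\ell,\ell]}$ and, by (\ref{est}), the bound (\ref{Uest}) for $y>0$. Clearly $U=U^*$, which gives the bound for $y<0$.

Adding $g_+f_-^*-f_+g_-^*=0$ to the definition of $iU$ gives the first equality in (\ref{Uid}). The second holds because $h=g/f$ satisfies $h=h^*$. If $U\equiv0$, then $u=u^*$, so $g_\pm=uf_\pm$ and $h=u$.\eop

The meromorphic function $f_+/f_-$ is unimodular on $\R$. So it equals $e^{i\theta}$ there, with $\theta$ real and real analytic, and
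\begin{equation}\label{phase}
f=f_-(1+e^{i\theta})\quad\text{on }\R.
\end{equation}
Let $X$ be the set of real zeros of odd order of $1+e^{i\theta}$, and put $n_X(r):=\#(X\cap(-r,r))$. The next estimate is of Sturm--Hurwitz type; see \cite{EN} for such results and their history.

\begin{lemma}\label{count} There is a constant $C$ such that
$$\int_1^T\frac{n_X(r)}r\,dr\ge2\gamma T-C,\quad T\ge1.$$
\end{lemma}

\pf If $s$ is an odd multiple of $\pi$ with $\theta(-r)<s<\theta(r)$, then $\theta-s$ has a zero of odd order in $(-r,r)$. Hence
\begin{equation}\label{n1}
n_X(r)\ge\frac{\theta(r)-\theta(-r)}{2\pi}-1.
\end{equation}
Consider the entire function $V:=f_+f_-^*$, which equals $|f_-|^2e^{i\theta}$ on $\R$, and the continuous function
$$m(r):=\int_0^\pi\log|V(re^{it})|\,dt,\quad r>0.$$
Suppose that $V$ has no zeros on $|z|=r$. By the Cauchy--Riemann equations, the increment of $\arg V$ along the upper semicircle from $r$ to $-r$ is $rm'(r)$. Apply the argument principle to the upper half-disk, passing above the real zeros along small semicircles. We get
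$$\theta(r)-\theta(-r)+rm'(r)=2\pi n_+(r)+\pi n_0(r)\ge0,$$
where $n_+(r)$ and $n_0(r)$ count, with multiplicity, the zeros of $V$ in the open half-disk and on $(-r,r)$. The excluded radii form a discrete set, so
\begin{equation}\label{n2}
\int_1^T\frac{\theta(r)-\theta(-r)}r\,dr\ge m(1)-m(T).
\end{equation}
By (\ref{est}), $|V(x+iy)|\le Cy^{-2}e^{-2\pi\gamma y}$ for $y>0$. Since $\log\sin t$ is integrable on $(0,\pi)$, this yields
$$m(T)\le-4\pi\gamma T-2\pi\log T+C.$$
Together with (\ref{n1}) and (\ref{n2}), it follows that
$$\int_1^T\frac{n_X(r)}r\,dr\ge(2\gamma T+\log T-C)-\log T=2\gamma T-C.$$\eop

\subsection{Proof of Proposition \ref{p1}}

By Lemma \ref{rel}, only the case where $f$ is balanced and (\ref{oct}) holds remains. The same lemma shows that $g$ has spectrum in the two intervals that carry $f$, and that $g_+f_-^*=f_+g_-^*$. We use notation (\ref{two}) for these two intervals, so that $\gamma\ge2\ell$. By Lemma \ref{lU}, it suffices to prove that $U\equiv0$.

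First, $U$ vanishes on $X$. Let $x\in X$. Then $f(x)=0$, and (\ref{Uid}) gives $iU(x)=-f_+(x)\overline{g(x)}$. If $f_+(x)=0$, we are done. Otherwise $f_-(x)\ne0$, and by (\ref{phase}) the zero of $f$ at $x$ has odd order. Since $h=g/f$ is nonnegative on $\R$, it cannot have a pole of odd order at $x$. Hence $g(x)=0$, and again $U(x)=0$.

Assume that $U\not\equiv0$. Jensen's formula and (\ref{Uest}) give
$$\int_1^T\frac{n_X(r)}r\,dr\le\frac1{2\pi}\int_0^{2\pi}\log|U(Te^{it})|\,dt+C\le4\ell T-2\log T+C'.$$
By Lemma \ref{count}, the function $2(\gamma-2\ell)T+2\log T$ is then bounded above for $T\ge1$. This is impossible, since $\gamma\ge2\ell$.\eop

\subsection{Proof of necessity in (A) and (B)}\label{nec}

Here $S$ is a finite union or satisfies (\ref{sid}), so that $PW^1_S\subset L^2(\R)$. Condition (\ref{c1}) is clearly necessary. For the others we apply Lemma \ref{crit} with the same kinds of multipliers as in \cite{D1,UZ}.

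If (\ref{c2}) fails, take $h(x)=1+\cos\ve x$ with small $\ve>0$.

If (\ref{c3}) or (\ref{c4}) fails, then all $f_j$ are divisible by $p(z)=(z-\la)(z-\bar\la)$, with $\la$ nonreal or real, respectively. By the Paley--Wiener theorem, $f_j/p$ has spectrum in $I_j$. Moreover, $\|f_j/p\|_2\le C\|f_j\|_2$ with $C$ independent of $j$. To see this, multiply $f_j$ by an exponential to move its spectrum into $[0,L]$. Then use the maximum principle for $|z|\le|\la|+1$, and the bound $|p|\ge1$ elsewhere.

So the orthogonal series $\sum_jf_j/p$ converges in $L^2(\R)$, and its sum $f/p$ has spectrum in $S$. It is locally integrable and bounded by $|f|$ near infinity, so $f/p\in PW^1_S$. Take $h=1/p$, which is nonnegative, and bounded if $\la\notin\R$.

If (\ref{c5}) fails for some $w$, take $h=w$. We must show that $\widehat{wf}(t)=0$ for $t\notin S$, and we follow an argument familiar from de Branges' work \cite{dB}. After translating $S$, we may assume that $t=0$. Write $K_F(z):=\int_\R F(x)(x-z)^{-1}dx$. Since $\hat f$ vanishes near $0$, $K_f(iy)$ decays exponentially as $y\to\pm\infty$. The function
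$$E(z):=K_{wf}(z)-w(z)K_f(z)=\int_\R\frac{w(x)-w(z)}{x-z}f(x)\,dx$$
is entire. It has zero type, because
$$|E(z)|\le\|wf\|_1+\|f\|_1\Big(|w(z)|+\max_{|\zeta-z|\le1}|w'(\zeta)|\Big).$$
Since $E(iy)\to0$ as $y\to\pm\infty$, we have $E\equiv0$. Therefore
$$\int_\R wf\,dx=-\lim_{y\to\infty}iyK_{wf}(iy)=-\lim_{y\to\infty}iy\,w(iy)K_f(iy)=0.$$

\subsection{Proof of sufficiency in (A) and (B)}

Sufficiency follows from Lemma \ref{crit}, Proposition \ref{p1} and the next lemma, which needs no condition on the gaps.

\begin{lemma}\label{const}
Let $f\in PW^1_S$ satisfy {\rm(\ref{c1})--(\ref{c3})}, and let $g=hf\in PW^1_S$, where $h\ge0$ splits. If $h$ is bounded on $\R$, or if $f$ satisfies {\rm(\ref{c4})} and {\rm(\ref{c5})}, then $h$ is constant.
\end{lemma}

\pf We may assume that $h\not\equiv0$. We have $h=h^*$, and all the functions $hf_j$ are entire. If $\la\notin\R$ were a pole of $h$, then $\bar\la$ would be one too, and all $f_j$ would vanish at both points, contrary to (\ref{c3}). A real pole is impossible if $h$ is bounded. In the other case it would have even order, since $h\ge0$, contrary to (\ref{c4}). So $h$ is entire.

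By Lemma \ref{cart}, $h$ is in the Cartwright class. Let $2\pi\tau$ be its type. Since $h=h^*$, we have $\Type_\pm(h)=2\pi\tau$. If $f_j\ne0$ and $[p,q]$ is the convex hull of $\Sp(f_j)$, then the convex hull of $\Sp(g_j)$ is $[p-\tau,q+\tau]$, and it lies in $I_j$. Thus $\dist(\Sp(f),\R\setminus S)\ge\tau$, and (\ref{c2}) gives $\tau=0$. Now $h$ is constant, either by boundedness or by (\ref{c5}).\eop

\subsection{An extension}

Proposition \ref{p1} can be iterated. Start with one interval and repeat the following step finitely many times: cut a gap in one of the current intervals, so that the gap and the two new pieces satisfy $\gamma\ge\max\{L,2\ell\}$. Let $S$ be the resulting set. Applying Proposition \ref{p1} at each step shows that every $h\ge0$ with $f,hf\in PW^1_S$, $f\ne0$, splits. By Sec.~\ref{nec} and Lemma \ref{const}, (A) and (B) hold for all $f\in PW^1_S$. This covers every stage of the middle-half Cantor construction, although (\ref{sid}) fails from the second stage on.

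\section{Short gaps: Proof of the negative parts of Theorems \ref{t1} and \ref{t2}}

\subsection{A slowly decaying function}

For $\ve,\eta>0$ put
\begin{equation}\label{Q}
Q(z):=\left(\frac{\sin\pi\ve(z-i\eta)}{z-i\eta}\right)^2.
\end{equation}
Then $\Sp(Q)=[-\ve,\ve]$, and the zeros of $Q$ lie on the line $\im z=\eta$. On every other horizontal line, $|Q(x+iy)|$ is comparable to $(1+x^2)^{-1}$.

\begin{lemma}\label{slow}
Let $F\in L^1(\R)$ have bounded spectrum. If $|F(x+iy_0)|\ge\delta x^{-2}$ for some $\delta>0$, $y_0\in\R$ and all large $|x|$, then $F$ satisfies {\rm(\ref{c5})}.
\end{lemma}

\pf Let $w\not\equiv0$ be of zero type with $wF\in L^1(\R)$. By the Plancherel--P\'olya theorem, $wF$ is integrable on the line $\im z=y_0$. So $w(z)/z^2$ is integrable near infinity on this line. If $w$ had two zeros $z_1,z_2$, counted with multiplicity, then $w(z)/((z-z_1)(z-z_2))$ would be a nonzero function of zero type integrable on a line, which is impossible. By Hadamard's theorem, $w$ is a polynomial of degree at most one. Integrability excludes degree one.\eop

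\subsection{The examples}

Let $S$ be as in (\ref{two}), and take $\eta=1$. In each case below we choose $f$ and $\omega>0$, and put
$$g(z):=(1+\cos2\pi\omega z)f(z).$$

{\it Case 1: $\gamma<L$.} Passing from $S$ to $-S$ by conjugation if necessary, we may assume that $L=d-c$. Choose $\ve>0$ with $2\ve\le b-a$ and $\gamma+4\ve\le L$. Set
$$f(z):=e^{2\pi i(c+\ve)z}Q(z),\qquad\omega:=\min\{c-a,\ d-c-2\ve\}\ge\gamma+2\ve.$$
Then $\Sp(f)=[c,c+2\ve]$. The translates of this interval by $-\omega$ and $\omega$ lie in $[a,b]$ and $[c,d]$, respectively, and one of them contains $a$ or $d$. We have
$$g_-=\tfrac12e^{-2\pi i\omega z}f,\qquad g_+=\left(1+\tfrac12e^{2\pi i\omega z}\right)f.$$
Neither $f$ nor $g$ is balanced.

\medskip
{\it Case 2: $\gamma<2\ell$.} Here we modify the example in \cite{UZ}, Sec.~3.2. After translating $S$, we may assume that $c=-b=\rho$, where $\rho<\ell$. Set
$$\ve:=(\ell-\rho)/3,\qquad\omega:=\rho+\ve,\qquad f(z):=Q(z)\sin2\pi\omega z.$$
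Then $g=Q\cdot(\sin2\pi\omega z+\frac12\sin4\pi\omega z)$. Since $\omega-\ve=\rho$ and $2\omega+\ve=\rho+\ell$, both spectra lie in $\{\rho\le|t|\le\rho+\ell\}\subset S$. The spectrum of $g$ contains $\pm(\rho+\ell)$, and one of these points is $a$ or $d$. Also,
$$g_+=\tfrac1{2i}\,Qe^{2\pi i\omega z}\left(1+\tfrac12e^{2\pi i\omega z}\right).$$

In both cases $f,g\in PW^1_S$, $c\in\Sp(f)$, and $\Sp(g)$ contains $a$ or $d$. Neither function has zeros in the open lower half-plane. Hence both satisfy (\ref{c2}) and (\ref{c3}). Since $g_+$ has no real zeros, $g$ satisfies (\ref{c4}). By Lemma \ref{slow} with $y_0=2$, it satisfies (\ref{c5}).

The ratio $g/f$ is bounded, nonnegative and nonconstant on $\R$. By Lemma \ref{crit}, applied to $g/f$ and to $f/g$, the function $f/\|f\|_1$ is not extreme and $g/\|g\|_1$ is not exposed. So (A) and (B) fail. Note that $g/\|g\|_1$ is extreme, by Theorem \ref{t0}(i) for $[a,d]$. This completes the proof of Theorem \ref{t1}.

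If (\ref{oct}) fails for a pair $I_j,I_k$, apply Case 2 to $I_j\cup I_k$. The resulting functions are counterexamples in $PW^1_S$ as well. This completes the proof of Theorem \ref{t2}.

\section{Balanced functions: Proof of Theorem \ref{t3}}

\subsection{Proof of part (i)}

Let $g=hf\in PW^1_S$, where $h\ge0$ is bounded. Then $g_+f_-^*=f_+g_-^*$. For $\gamma\ge L$ this is (\ref{cross}). In the real symmetric case it holds because $f_-^*=f_+$ and $g_-^*=g_+$. So Lemma \ref{lU} applies.

The function $h=h^*$ has no real poles, and its pole at a nonreal point $z$, if any, has order at most $\min\{\nu(z),\nu(\bar z)\}$. By (\ref{Uid}), $U$ vanishes to order at least $\nu(x)$ at each real $x$, and to order at least $\nu(\bar z)-\min\{\nu(z),\nu(\bar z)\}$ at each nonreal $z$. Since $U=U^*$, it vanishes on $\Gamma(f)$. As $R(\Gamma(f))>\ell$, we get $U\equiv0$. Hence $h$ splits, and it is constant by Lemma \ref{const}. By Lemma \ref{crit}, $f$ is extreme.

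\subsection{Proof of part (ii)}

We construct $h$ as a series of simple fractions, as was done for a particular function in \cite{UZ}, Sec.~3.1.

1. For some $r<\ell$ there is a nonzero $F\in L^2(\R)$ with spectrum in $[-r,r]$ that vanishes on $\Gamma(f)$. This multiset is invariant under conjugation. Replacing $F$ by $F+F^*$ or $i(F-F^*)$, we may assume that $F=F^*$. Multiply $F$ by a nonzero real Schwartz function with spectrum in $[r-\ell,\ell-r]$. We obtain a nonzero $U=U^*\in PW^1_{[-\ell,\ell]}$ that vanishes on $\Gamma(f)$ and decays faster than any power in each horizontal strip.

2. By (\ref{reg}), the points of $\La(f)$ are simple zeros of $f$ and of $f^*$. All other zeros of $f^*$ are cancelled by those of $U$. So $U/f^*$ has at most simple poles, all in $\La(f)$. Put
$$\beta_\la:=\frac{U(\la)}{(f^*)'(\la)},\qquad\alpha_\la:=\frac{i\beta_\la}{f_+(\la)},\qquad h(z):=\sum_{\la\in\La(f)}\frac{\alpha_\la}{z-\la}.$$
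Since $f$ has $O(T)$ zeros in $|z|\le T$, condition (\ref{reg}) and the decay of $U$ give $\sum|\alpha_\la|/|\im\la|<\infty$. Both $f_+(\la)$ and $\im\la$ are bounded on $\La(f)$, so $\sum|\beta_\la|/|\im\la|$ and $\sum|\beta_\la|$ converge too. Thus $h$ is bounded on $\R$. The series $hf=\sum\alpha_\la f/(z-\la)$ converges in $L^1(\R)$, so $hf\in PW^1_{[a,d]}$.

3. The function $h$ is real on $\R$. Indeed, put $M:=f^*f_+$, so that $\alpha_\la=iU(\la)/M'(\la)$. Since $f$ is balanced, $M^*=ff_+^*=f^*f_-$, and so $M+M^*=ff^*$. This function has a double zero at each $\la\in\La(f)$. Hence $\overline{M'(\bar\la)}=-M'(\la)$, which gives $\alpha_{\bar\la}=\overline{\alpha_\la}$.

4. Fix $t\in(b,c)$, and consider the entire function
$$E(z):=\frac{U(z)e^{-2\pi itz}}{f^*(z)}-\sum_{\la\in\La(f)}\frac{\beta_\la e^{-2\pi it\la}}{z-\la}.$$
The convex hull of $\Sp(f^*)$ is $[-d,-a]$, and the spectrum of $Ue^{-2\pi itz}$ lies in $[-\ell-t,\ell-t]\subset(-d,-a)$. Therefore $Ef^*\in PW^1_{[-d,-a]}$, and $E$ has zero type by Lemma \ref{cart}. By the same lemma, the first term of $E(iy)$ decays exponentially as $y\to\pm\infty$. The second term tends to zero, so $E\equiv0$.

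Since $U\not\equiv0$, some $\beta_\la$ is nonzero, and so $h$ is not constant. Multiplying the identity $E(iy)=0$ by $iy$ and letting $y\to\infty$, we also get
\begin{equation}\label{null}
\sum_{\la\in\La(f)}\beta_\la e^{-2\pi it\la}=0,\quad b<t<c.
\end{equation}

5. For $\la\in\La(f)$ let $G_\la:=f/(z-\la)$. Then $(e^{2\pi i\la t}\hat G_\la(t))'=-2\pi ie^{2\pi i\la t}\hat f(t)$. Integrating from $t$ to $d$ gives
$$\hat G_\la(t)=2\pi if_+(\la)e^{-2\pi it\la},\quad b<t<c.$$
By (\ref{null}), $\widehat{hf}(t)=-2\pi\sum\beta_\la e^{-2\pi it\la}=0$ on $(b,c)$. So $hf\in PW^1_S$. Adding a constant to make $h$ nonnegative and applying Lemma \ref{crit}, we see that $f$ is not extreme.

\section{Arbitrary gaps: Proof of Theorem \ref{t4}}

Schwartz functions are dense in $PW^1_S$. It suffices to check this for one component $F$, whose interval we may take to be $[-s,s]$. Let $\varphi$ be a Schwartz function with spectrum in $[-s,s]$ and $\varphi(0)=1$. Then $F(rx)\varphi((1-r)x)$, $0<r<1$, is a Schwartz function with spectrum in $[-s,s]$, and it tends to $F$ in $L^1(\R)$ as $r\to1$.

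So let $f\in PW^1_S$ be a Schwartz function of norm one, and let $[a,d]$ be the convex hull of $S$. In (\ref{Q}), choose $\ve$ so that $[d-2\ve,d]\subset S$, and $\eta$ so that $f$ has no zeros on $\im z=\eta$. Put
$$q(z):=e^{2\pi i(d-\ve)z}Q(z),\qquad\Phi:=f/q,\qquad F_\zeta:=f-\zeta q\in PW^1_S,\quad\zeta\in\Cc.$$
The function $\Phi$ is not constant, since $q$ is not a Schwartz function. Hence $\Phi(z)-\Phi(\bar z)$ is a nonzero real analytic function on the connected open set where $q(z)q(\bar z)\ne0$. Its zero set $Z$ has zero area, and so does $\Phi(Z)$.

The function $F_\zeta$ does not vanish at the zeros of $q$. So $F_\zeta(z)=F_\zeta(\bar z)=0$ implies $\zeta\in\Phi(Z)$. Thus, for almost every $\zeta$, $F_\zeta$ has neither real zeros nor pairs of conjugate zeros. Also, $d\in\Sp(F_\zeta)$ for all $\zeta$ with at most one exception. By Lemma \ref{slow} with $y_0=0$, $F_\zeta$ satisfies (\ref{c5}) whenever $\zeta\ne0$.

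By Theorem \ref{t0}(i), for almost every $\zeta$ the function $F_\zeta/\|F_\zeta\|_1$ is exposed in $PW^1_{[a,d]}$, and hence in $PW^1_S$. Letting $\zeta\to0$ through such values proves the theorem.

\end{document}
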